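\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Tra}{\operatorname{Tra}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\dist}{\operatorname{dist}}

\title[$H^2$-metrics and the Fredholm alternative]{Sobolev $H^2$-metrics on plane curves and the Fredholm alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the four second order metrics on immersed plane curves for which Bauer, Bruveris and Michor constructed $R$-transforms. We give one short proof that all four have smooth geodesic sprays on Sobolev spaces of closed curves. In suitable coordinates the acceleration of a geodesic solves a linear system whose operator is a pointwise invertible matrix plus a compact operator. No elliptic regularity theory and no projection formula is needed. We also rederive the $R$-transforms and the resulting geodesics, distances and curvatures.
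\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns geodesics in the manifold $\Imm(S^1,\R^2)$ of regular closed plane curves. In shape analysis a geodesic describes an optimal deformation of one contour into another, so one wants to know that it is determined by its initial velocity and keeps its regularity. The reparameterization invariant $L^2$-metric cannot distinguish shapes \cite{MM06}, and attention has therefore turned to metrics containing derivatives \cite{MM07}. Bauer, Bruveris and Michor \cite{BBM} considered the following four:
\begin{align*}
G^1_c(h,h)&=\int \langle D_sh,v\rangle^2+\kappa^{-3/2}\langle D_s^2h,n\rangle^2\ud s\,,\\
G^2_c(h,h)&=\int \langle D_sh,v\rangle^2+\langle D_s^2h,n\rangle^2\ud s\,,\\
G^3_c(h,h)&=\int |D_sh|^2+\langle D_s^2h,n\rangle^2\ud s\,,\\
G^4_c(h,h)&=\int |D_sh|^2+|D_s^2h|^2\ud s\,.
\end{align*}
Here $h$ is a vector field along $c$, $s$ is arc-length, $(v,n)$ is the Frenet frame, and $\kappa$ is the curvature, assumed positive for $G^1$. They embedded each of the resulting spaces isometrically, by an \emph{$R$-transform}, into a space of maps with an $L^2$-metric.

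The main analytic theorem of \cite{BBM} is that, on closed curves, the geodesic sprays are smooth vector fields on Sobolev completions. Consequently the geodesic equations are locally well-posed, with a time of existence independent of the Sobolev order. See Thm.~7.1.1, Cor.~7.1.2, Sect.~7.2 and Thm.~6.1.2 there; we use the numbering of the arXiv version.

The difficulty is that $G^1$, $G^2$ and $G^3$ are not elliptic, since they control second derivatives only in the normal direction. For $G^3$ the proof in \cite{BBM} first shows, one constraint at a time, that the image of the $R$-transform is a submanifold. It then computes the orthogonal projection onto its tangent spaces from an auxiliary elliptic equation, whose coefficients have only Sobolev regularity, and corrects this projection for closedness. Finally it applies two theorems of Ebin and Marsden \cite{EM} on sprays of $L^2$-metrics. The metrics $G^1$ and $G^2$ need a different projection, and $G^4$ is referred to the theory of elliptic metrics. That theory has since been simplified and extended \cite{BMM,BBK,BHM}, but it does not apply to the first three metrics, and we know of no later proof for them.

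We prove the theorem for all four metrics at once, and with lower Sobolev orders, in Sect.~\ref{sec:wp}. The idea is to take as coordinate not the turning angle, but its image under $1+\partial_\theta$. Then the metric contains no derivatives at all: it is a pointwise positive definite form plus terms involving the compact operator $(1+\partial_\theta)^{-1}$. Closedness adds finitely many Lagrange multipliers, which is another compact perturbation. The linear system for the acceleration is injective because the metric is positive, and so it is invertible by the Fredholm alternative.

That proof uses only Sect.~\ref{sec:background}. In the independent Sect.~\ref{sec:R} we recover the geometric results of \cite{BBM} from the same variational formulae, correcting a codimension and a distance estimate. There the Cartan--Hadamard theorem replaces the case analysis used in \cite{BBM} to join two curves by a $G^2$-geodesic. We do not discuss the numerical part of \cite{BBM}.

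Several ingredients are borrowed. Logarithmic speed and turning angle are the coordinates of Mio, Srivastava and Joshi \cite{MSJ}. Deducing invertibility from injectivity and index zero is customary for elliptic metrics at smooth curves; see \cite[Sect.~3.1]{BMM}. Lagrange multipliers appear in \cite{BBM} in the discretization. The argument of App.~\ref{app} is that of Ebin and Marsden \cite{EM}; see also \cite[App.~A]{BBM} and \cite{Bru}.

\section{Background material and notation}\label{sec:background}

\subsection{The manifold of plane curves}
Let $M$ be $S^1=\R/2\pi\Z$ or $[0,2\pi]$, and identify $\R^2$ with $\C$. For an immersion $c:M\to\C$ we write $c'=e^{u+i\alpha}$, so that
\[
v=e^{i\alpha}\,,\quad n=iv\,,\quad D_s=e^{-u}\partial_\theta\,,\quad \ud s=e^u\ud\theta\,,\quad \kappa=e^{-u}\alpha'\,.
\]
Up to translation, $c(\theta)=\int_0^\theta e^{u+i\alpha}$. A rotation adds a constant to $\alpha$. The pair $(u,\alpha)$ belongs to a closed curve exactly when
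\begin{equation}\label{eq:closed}
\alpha=m\theta+\beta\ \text{ with } m\in\Z\,,\qquad u,\beta\text{ are periodic}\,,\qquad \int_0^{2\pi} e^{u+i\alpha}\ud\theta=0\,.
\end{equation}

\begin{lemma}\label{lem:onto}
For a closed $C^1$-immersion $c$, the map $f\mapsto\int_{S^1} fc'\ud\theta$ sends $C^\infty(S^1,\R)$ onto $\C$.
\end{lemma}

\begin{proof}
Otherwise $c'$ takes values in a real line through $0$. Being continuous and nowhere zero, it stays in an open half-line. This contradicts $\int c'=0$.
\end{proof}

Let $\Tra$ and $\Mot$ be the groups of translations and of orientation preserving motions, and let the subscript ``conv'' mean $\kappa>0$. The metric $G^i$ lives on the space $\cC_i(M)$ given by
\[
\cC_1=\Imm_{\rm conv}/\Mot\,,\qquad \cC_2=\Imm/\Mot\,,\qquad \cC_3=\cC_4=\Imm/\Tra\,.
\]
As in \cite{BBM}, $\Imm^{j,k}$ denotes the closed curves with $u\in H^j$ and $\beta\in H^k$. Thus $\Imm^{k,k}$ is the space $\Imm^{k+1}$ of $H^{k+1}$-immersions. For $k\ge1$ we define $\cC_i^k$ by replacing $\Imm$ with $\Imm^{k,k+1}$ if $i\le3$, and with $\Imm^{k+1,k+1}=\Imm^{k+2}$ if $i=4$.

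\subsection{Variational formulae}
We write $\delta$ for the variation in the direction $h$.

\begin{lemma}
The four metrics are
\begin{equation}\label{eq:metrics}
\begin{aligned}
G^1_c(h,h)&=\int_M e^u\,\delta u^2+\kappa^{-3/2}e^{-u}(\delta\alpha'+\alpha'\delta u)^2\ud\theta\,,\\
G^2_c(h,h)&=\int_M e^u\,\delta u^2+e^{-u}(\delta\alpha'+\alpha'\delta u)^2\ud\theta\,,\\
G^3_c(h,h)&=G^2_c(h,h)+\int_M e^u\,\delta\alpha^2\ud\theta\,,\\
G^4_c(h,h)&=G^3_c(h,h)+\int_M e^{-u}(\delta u'-\alpha'\delta\alpha)^2\ud\theta\,.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Varying $c'=e^{u+i\alpha}$ gives $D_sh=(\delta u+i\,\delta\alpha)v$. Since $v'=i\alpha'v$,
\[
D_s^2h=e^{-u}\big((\delta u'-\alpha'\delta\alpha)+i(\delta\alpha'+\alpha'\delta u)\big)v\,.\qedhere
\]
\end{proof}

The null vectors are given by $\delta u=\delta\alpha'=0$ for $i=1,2$, and by $\delta u=\delta\alpha=0$ for $i=3,4$. They are the infinitesimal motions and translations, respectively. Hence $G^i$ is a weak Riemannian metric on $\cC_i$, and any section of the group action is isometric to the quotient.

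\subsection{Sobolev spaces and sprays}
Besides the existence, uniqueness and smooth dependence theorem for ODEs on Hilbert manifolds, we use two textbook facts. Let $k\ge1$ be an integer.
\begin{itemize}
\item[(A)] $H^k(S^1)$ is a Banach algebra embedded in $C^0$, and the inclusion $H^{k+1}\subset H^k$ is compact. If $\Omega\subset\R^d$ is open and $\phi:S^1\times\Omega\to\R$ is smooth, then $y\mapsto\phi(\cdot,y(\cdot))$ is a smooth map from the open set $\{y\in H^k:y(S^1)\subset\Omega\}$ to $H^k$. See \cite{Pal}.
\item[(B)] On a Banach space, an injective operator which is the sum of an invertible and a compact operator is invertible \cite[Thm.~6.6]{Bre}. Inversion is smooth in the operator norm.
\end{itemize}

Let $\cM$ be a submanifold of a Hilbert space. Let $G$ be a smooth field of symmetric bilinear forms near $\cM$ which is positive definite on $T\cM$. By the first variation of the energy, a path $x(t)$ in $\cM$ is a geodesic if and only if
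\begin{equation}\label{eq:EL}
G_x(x_{tt},b)+(D_{x,x_t}G)(x_t,b)-\tfrac12(D_{x,b}G)(x_t,x_t)=0\quad\text{for all }b\in T_x\cM\,,
\end{equation}
where $D_{x,b}$ is the derivative at $x$ in the direction $b$. The \emph{geodesic spray} is the second order vector field on $\cM$ whose acceleration satisfies \eqref{eq:EL}. It is unique, but for a weak metric it need not exist.

\section{The $R$-transforms}\label{sec:R}

\subsection{The transforms and their images}
Put
\[
\rho=\sqrt{|c'|}=e^{u/2}\,,\qquad p=\kappa|c'|^2=e^u\alpha'\,,\qquad w=D_s|c'|=u'\,.
\]
The transforms $R_i:\cC_i(M)\to C^\infty(M,N_i)$ of \cite{BBM} and their targets $(N_i,g_i)$ are
\begin{align*}
R_1&=(2\rho,4p^{1/4})\,,& N_1&=\R_{>0}^2\,,& g_1&\text{ Euclidean}\,,\\
R_2&=(\rho,p)\,,& N_2&=\R_{>0}\times\R\,,& g_2&=4\,d\rho^2+\rho^{-6}dp^2\,,\\
R_3&=(\rho,\alpha,p)\,,& N_3&=\R_{>0}\times S^1\times\R\,,& g_3&=g_2+\rho^2d\alpha^2\,,\\
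R_4&=(\rho,\alpha,w,p)\,,& N_4&=\R_{>0}\times S^1\times\R^2\,,& g_4&=g_3+\rho^{-2}(dw-\rho^{-2}p\,d\alpha)^2\,.
\end{align*}
The space $C^\infty(M,N_i)$ carries the $L^2$-metric $\int_Mg_i(\delta q,\delta q)\ud\theta$.

\begin{theorem}\label{thm:R}
Each $R_i$ is an isometric embedding onto a splitting submanifold. Its inverse is $c(\theta)=\int_0^\theta\rho^2e^{i\alpha}$, where $\alpha(\theta)=\int_0^\theta\rho^{-2}p$ for $i=1,2$.

On open curves $R_1$ and $R_2$ are onto, the image of $R_3$ is given by $p=\rho^2\alpha'$, and that of $R_4$ by $p=\rho^2\alpha'$ and $w=2\rho'/\rho$. On closed curves one adds the condition $\int_0^{2\pi}\rho^2e^{i\alpha}=0$, and for $i=1,2$ also $\int_0^{2\pi}\rho^{-2}p\in2\pi\Z$.
\end{theorem}

\begin{proof}
We have $2\,\delta\rho=\rho\,\delta u$, $\delta p=e^u(\delta\alpha'+\alpha'\delta u)$, $\delta w=\delta u'$ and $\kappa^{-3/2}\rho^{-6}=p^{-3/2}$. These turn the integrands in \eqref{eq:metrics} into $g_1,\dots,g_4$, term by term. The inverse and the images are read off from the definitions and \eqref{eq:closed}.

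It remains to straighten the images. For $i=3,4$ the differential equations define a graph over $(\rho,\alpha)$. For $i=1,2$ we use $(\rho,\alpha')$ as coordinates, in which the integrality condition defines a discrete family of hyperplanes. The closure integral is linear in $r=\rho^2$. At a given closed curve, Lem.~\ref{lem:onto} provides smooth $f_1,f_2$ for which the integrals $\int f_\nu e^{i\alpha}$ form a real basis of $\C$. This persists for nearby $\alpha$. Write $r=r_0+s_1f_1+s_2f_2$ with $r_0$ in a fixed closed complement. The closure integral is an invertible affine function of $(s_1,s_2)$, with coefficients smooth in $(r_0,\alpha)$. So it can replace $(s_1,s_2)$ as a coordinate.
\end{proof}

\begin{remark*}
On closed curves the images of $R_1$ and $R_2$ thus have codimension $3$. In \cite[Lem.~3.5.1, Lem.~4.4.1]{BBM} the integrality condition is omitted, which admits curves with a corner at $\theta=0$.
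\end{remark*}

\subsection{The space of open curves}

\begin{theorem}\label{thm:open}
Let $i=1,2$. Any $c_0,c_1\in\cC_i([0,2\pi])$ are joined by a unique geodesic. For each $\theta$ its transform is the $g_i$-geodesic from $R_i(c_0)(\theta)$ to $R_i(c_1)(\theta)$, and
\[
\dist(c_0,c_1)^2=\int_0^{2\pi}\dist_{g_i}\big(R_i(c_0)(\theta),R_i(c_1)(\theta)\big)^2\ud\theta\,.
\]
The metric $G^1$ is flat, with geodesics $R_1^{-1}\big((1-t)R_1(c_0)+tR_1(c_1)\big)$. The sectional curvature of $G^2$ on an orthonormal pair $h_1,h_2$ is
\[
-3\int_0^{2\pi}\big(\langle D_sh_1,v\rangle\langle D_s^2h_2,n\rangle-\langle D_sh_2,v\rangle\langle D_s^2h_1,n\rangle\big)^2\ud s\,.
\]
\end{theorem}

\begin{proof}
By Thm.~\ref{thm:R} we may work in $C^\infty([0,2\pi],N_i)$. The Levi-Civita connection of $g_i$, applied at each $\theta$, is torsion free and preserves the $L^2$-metric. So geodesics and the curvature tensor are computed pointwise. Two points of $N_i$ are joined by a unique geodesic, which is minimizing and depends smoothly on them. This is clear for the quadrant $N_1$, and is Lem.~\ref{lem:plane} below for $N_2$. This gives the geodesic from $c_0$ to $c_1$, and its squared length is the stated integral. No path $q$ is shorter, since
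\[
\int_0^1\big\||q_t|_{g_i}\big\|_{L^2}\ud t\ge\Big\|\int_0^1|q_t|_{g_i}\ud t\Big\|_{L^2}\,.
\]
Finally, $g_2$ has Gauss curvature $-3\rho^{-2}$, and $dR_2.h$ has the components $\rho\langle D_sh,v\rangle$ and $\rho\langle D_s^2h,n\rangle$ in the orthonormal coframe $2\,d\rho$, $\rho^{-3}dp$. This gives the curvature formula.
\end{proof}

The manifold $N_2$ is a half-plane of Grushin type; compare \cite{Bor,BT}. The proof below uses the observation of Bishop and O'Neill \cite{BO} that a convex warping function yields nonpositive curvature. Set $F(s)=\int_0^sz^6(1-z^6)^{-1/2}\ud z$ and $A=F(1)$.

\begin{lemma}\label{lem:plane}
The metric $g_2$ has curvature $-3\rho^{-2}$. Any two points of $N_2$ are joined by a unique geodesic, which is minimizing and depends smoothly on them. Geodesics run along the lines $p=\mathrm{const}$ or along the arcs
\begin{equation}\label{eq:arc}
|p-\bar p|=2\bar\rho^{\,4}\big(A-F(\rho/\bar\rho)\big)\,,\qquad \bar\rho>0\,,\ \bar p\in\R\,.
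\end{equation}
Moreover,
\begin{equation}\label{eq:bound}
\dist_{g_2}\big((\rho_0,p_0),(\rho_1,p_1)\big)^2\ge4(\rho_1-\rho_0)^2+\frac{(p_1-p_0)^2}{\big(\rho_0^4+\rho_1^4+\frac1{2A}|p_1-p_0|\big)^{3/2}}\,.
\end{equation}
\end{lemma}

\begin{proof}
A metric $4\,d\rho^2+f(\rho)^2dp^2$ has curvature $-f''/(4f)$, and its geodesics satisfy $4\rho_{tt}=ff'p_t^2$ and $(f^2p_t)_t=0$. Given $\varepsilon>0$, extend $\rho^{-3}$ from $[\varepsilon,\infty)$ to a smooth, positive, decreasing, convex function $f$ on $\R$, by cutting off its second derivative to the left of $\varepsilon$. The resulting metric on $\R^2$ has nonpositive curvature. It is complete, because on a metric ball $\rho$ is bounded, hence $f$ is bounded below, hence $p$ is bounded.

By the Cartan--Hadamard theorem, the second assertion holds for this metric. Since $\rho_{tt}\le0$, a geodesic with endpoints in $\{\rho>\varepsilon\}$ stays in that set. Every compact path in $N_2$ lies in such a set, so the assertion holds for $g_2$.

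Along a $g_2$-geodesic $p_t=b\rho^6$ with $b$ constant. If $b\neq0$, constancy of the speed gives $4\rho_t^2=b^2(\bar\rho^{\,6}-\rho^6)$ for some $\bar\rho>0$. Integrating $dp/d\rho$ yields \eqref{eq:arc}.

Let $\rho_*$ be the maximum of $\rho$ on the connecting geodesic. If it is not attained at an endpoint, then $\rho_*=\bar\rho$ and the endpoints lie on opposite halves of an arc \eqref{eq:arc}. As $F(s)\le As^7\le As^4$, we then get $|p_1-p_0|\ge2A(2\rho_*^4-\rho_0^4-\rho_1^4)$. In either case $\rho_*^4\le\rho_0^4+\rho_1^4+\frac1{2A}|p_1-p_0|$. Now \eqref{eq:bound} follows from $g_2\ge4\,d\rho^2+\rho_*^{-6}dp^2$ along the geodesic.
\end{proof}

\begin{remark*}
The integral of \eqref{eq:bound} replaces the estimate in \cite[Thm.~4.3.2]{BBM}. The latter has the term $16(\rho_1-\rho_0)^2$ and cannot hold as printed: two curves with the same $p$ have squared distance $4\int(\rho_1-\rho_0)^2\ud\theta$.
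\end{remark*}

\section{Well-posedness of the geodesic equation}\label{sec:wp}

\subsection{Well-posedness for all four metrics}

\begin{theorem}\label{thm:main}
Let $i\in\{1,2,3,4\}$ and $k\ge1$. Then $\cC_i^k$ is a Hilbert manifold, and the geodesic spray
\[
\Xi:T\cC_i^k\to TT\cC_i^k
\]
of $G^i$ exists and is smooth.
\end{theorem}

\begin{corollary}\label{cor:main}
For initial data in $T\cC_i^k$ the geodesic equation has a unique maximal solution in $\cC_i^j$ for each $1\le j\le k$. It depends smoothly on time and on the data, and its interval of existence does not depend on $j$. In particular, smooth initial data have smooth solutions.
\end{corollary}

The corresponding statements in \cite{BBM} are the cases $k\ge3$ for $i\le3$, and $k+2>11/2$ for $i=4$.

\begin{proof}[Proof of Theorem]
Fix the turning number $m$ and write $G=G^i$. Let $E=H^k(S^1,\R^2)$, and let $(\cdot,\cdot)$ be the $L^2(d\theta)$ inner product.

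\emph{Step 1: Coordinates.}
The Fourier multipliers $K=(1+\partial_\theta)^{-1}$ and $K^*=(1-\partial_\theta)^{-1}$ are $L^2$-adjoint to each other. They are isomorphisms $H^k\to H^{k+1}$, and so they are compact on $E$. For $x\in E$ we have $(Kx)'=x-Kx$. Put
\[
Jx=(x,Kx)\,,\qquad J^*(f_1,f_2)=f_1+K^*f_2\,.
\]
We describe a curve by the point $x\in E$ given by
\[
x=(u,\ \beta+\beta')\quad\text{if }i\le3\,,\qquad\qquad x=(u+u',\ \beta+\beta')\quad\text{if }i=4\,.
\]
Then $\beta=Kx_2$ and $\alpha'=m+x_2-Kx_2$. Also $u=x_1$ if $i\le3$, while $u=Kx_1$ and $u'=x_1-Kx_1$ if $i=4$. All of these are affine functions of $Jx(\theta)\in\R^4$. Therefore \eqref{eq:metrics} reads
\[
G_x(a,b)=\int_{S^1}\langle\gamma(Jx)Ja,Jb\rangle\ud\theta\,,
\]
where $\gamma$ is a smooth field of symmetric $4\times4$ matrices on a set $\Omega$. Here $\Omega=\R^4$, except that for $i=1$ it is the half-space $\alpha'>0$. Let $U=\{x\in E:Jx(S^1)\subset\Omega\}$.

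The upper left $2\times2$ block $\gamma_0$ of $\gamma$ is obtained by dropping all terms that contain $Ka$. By \eqref{eq:metrics},
\begin{equation}\label{eq:block}
\langle\gamma_0a,a\rangle=\begin{cases}
e^ua_1^2+\kappa^{-3/2}e^{-u}(a_2+\alpha'a_1)^2\,,&i=1\,,\\
e^ua_1^2+e^{-u}(a_2+\alpha'a_1)^2\,,&i=2,3\,,\\
e^{-u}(a_1^2+a_2^2)\,,&i=4\,.
\end{cases}
\end{equation}
So $\gamma_0$ is positive definite.

Define the constraint map $C:U\to\R^l$ by
\[
C(x)=\Big(\int_{S^1} e^{u+i\alpha}\ud\theta,\ \int_{S^1}\beta\ud\theta\Big)\quad\text{for }G^1,G^2\,,\qquad
C(x)=\int_{S^1} e^{u+i\alpha}\ud\theta\quad\text{for }G^3,G^4\,.
\]
It has the form $\int\phi(\theta,Jx)\ud\theta$ with $\phi$ smooth. At a zero of $C$ the derivative $B_x=dC(x)$ is onto: vary $u$ using Lem.~\ref{lem:onto}, and in the first case also add constants to $\beta$. Thus $\cM^k=C^{-1}(0)$ is a submanifold of $E$, with tangent spaces $\ker B_x$.

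By \eqref{eq:closed}, $\cM^k$ is the part of $\cC_i^k$ with turning number $m$ if $i=1,2$. If $i=3,4$, it is the covering of that part given by the choice of $\beta$ modulo $2\pi$. In both cases $G_x$ is positive definite on $\ker B_x$, and it suffices to construct the spray on $\cM^k$.

\emph{Step 2: The linear system for the acceleration.}
For $y\in\Omega$ and $\eta\in\R^4$ define $\Gamma(y,\eta)\in\R^4$ by
\[
\langle\Gamma(y,\eta),\xi\rangle=\langle(D_{y,\eta}\gamma)\eta,\xi\rangle-\tfrac12\langle(D_{y,\xi}\gamma)\eta,\eta\rangle\,,
\]
and set, for $\lambda\in\R^l$,
\[
L_xa=J^*\gamma(Jx)Ja\,,\qquad Q_x(a)=J^*\Gamma(Jx,Ja)\,,\qquad B_x^*\lambda=J^*\big(\nabla_y\langle\lambda,\phi\rangle\big)(\cdot,Jx)\,.
\]
By (A) these take values in $E$. The map $Q$ is smooth on $U\times E$, and $L_x$, $B_x$, $B_x^*$ depend smoothly on $x$ in the operator norm. By construction $(L_xa,b)=G_x(a,b)$ and $(B_x^*\lambda,b)=\langle\lambda,B_xb\rangle$. Equation \eqref{eq:EL} says that
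\[
\big(L_xx_{tt}+Q_x(x_t),b\big)=0\qquad\text{for all }b\in\ker B_x\,.
\]
A linear functional vanishes on $\ker B_x$ exactly when it is a combination of the $l$ components of $B_x$. Adding the second derivative of $C(x(t))=0$, we obtain the geodesic equation in the form
\begin{equation}\label{eq:system}
\boxed{\;S_x\begin{pmatrix}x_{tt}\\ \lambda\end{pmatrix}=-\begin{pmatrix}Q_x(x_t)\\ d^2C(x)(x_t,x_t)\end{pmatrix}\,,\qquad
S_x=\begin{pmatrix}L_x&B_x^*\\ B_x&0\end{pmatrix}\;}
\end{equation}
with $S_x$ acting on $E\times\R^l$.

\emph{Step 3: $S_x$ is invertible for $x\in\cM^k$.}
The operator $(a,\lambda)\mapsto(\gamma_0(Jx)a,\lambda)$ is invertible on $E\times\R^l$, by \eqref{eq:block} and (A). Every term of its difference with $S_x$ contains a factor $K$ or $K^*$, or has finite rank. So this difference is compact. If $S_x(a,\lambda)=0$, then $B_xa=0$ and
\[
0=(L_xa+B_x^*\lambda,a)=G_x(a,a)\,.
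\]
Hence $a=0$. Then $B_x^*\lambda=0$, and $\lambda=0$ because $B_x$ is onto. By (B), $S_x$ is invertible and $S_x^{-1}$ is smooth in $x$.

Thus \eqref{eq:system} determines $x_{tt}\in E$ as a smooth function of $(x,x_t)\in T\cM^k$. The second row says that the resulting vector field is tangent to $T\cM^k$, and the first row is \eqref{eq:EL}. This is the geodesic spray.
\end{proof}

\begin{proof}[Proof of Corollary]
On each level $j$ we apply the ODE theorem to $\Xi$. The intervals of existence agree by Lem.~\ref{lem:shift}. For smooth data the solution is therefore smooth, in time and in the data, with values in every Sobolev space, and hence with values in $C^\infty$.
\end{proof}

\appendix
\section{Shift invariance of the spray}\label{app}

We keep the notation of Sect.~\ref{sec:wp} and regard $T\cM^k$ as a submanifold of $H^k(S^1,\R^4)$. Note that $T\cM^{k+1}=T\cM^k\cap H^{k+1}$. The sprays of the two levels agree on this set, since \eqref{eq:system} has only one solution.

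\begin{applemma}\label{lem:shift}
If $y_0\in T\cM^{k+1}$, then the maximal integral curve $y(t)$ of $\Xi$ in $T\cM^k$ starting at $y_0$ is an integral curve in $T\cM^{k+1}$.
\end{applemma}

\begin{proof}
The shift $\tau_\sigma x=x(\cdot+\sigma)$ replaces the curve $c$ by $e^{-im\sigma}c(\cdot+\sigma)$. It is an isometry of $\cM^k$, so it commutes with the flow $\Fl_t$ on $T\cM^k$:
\[
\tau_\sigma y(t)=\Fl_t(\tau_\sigma y_0)\,.
\]
Since $y_0\in H^{k+1}$, the right hand side is differentiable in $\sigma$ with values in $H^k$. The derivative at $\sigma=0$ gives
\[
\partial_\theta y(t)=T_{y_0}\Fl_t.\partial_\theta y_0\,,
\]
which is continuous in $t$ with values in $H^k$. So $y$ is continuous in $H^{k+1}$, and the identity $y(t)=y_0+\int_0^t\Xi(y(t'))\ud t'$ holds in $H^{k+1}$.
\end{proof}

\begin{remark*}
Fact (A), and with it Thm.~\ref{thm:main}, holds for all real $k>1/2$. So does Cor.~\ref{cor:main}, for real $1/2<j\le k$. Indeed, for $0<s<1$ and any small $\sigma_0>0$, the squared $H^{k+s}$-norm is equivalent to
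\[
\|f\|_{H^k}^2+\int_{|\sigma|<\sigma_0}\|\tau_\sigma f-f\|_{H^k}^2\,|\sigma|^{-1-2s}\ud\sigma\,.
\]
On a compact time interval $\Fl_t$ is uniformly Lipschitz near $y_0$, so
\[
\|\tau_\sigma y(t)-y(t)\|_{H^k}\le\mathrm{const}\cdot\|\tau_\sigma y_0-y_0\|_{H^k}
\]
for small $\sigma$. If $y_0\in H^{k+s}$, dominated convergence shows that $y$ is continuous in $H^{k+s}$, and one concludes as above.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{BBK} M.~Bauer, M.~Bruveris, B.~Kolev. Fractional Sobolev metrics on spaces of immersed curves. \emph{Calc. Var. Partial Differential Equations} 57, 2018. arXiv:1703.03323.

\bibitem{BBM} M.~Bauer, M.~Bruveris, P.~W. Michor. $R$-transforms for Sobolev $H^2$-metrics on spaces of plane curves. \emph{Geom. Imaging Comput.} 1:1--56, 2014. arXiv:1311.3526.

\bibitem{BHM} M.~Bauer, P.~Harms, P.~W. Michor. Fractional Sobolev metrics on spaces of immersions. \emph{Calc. Var. Partial Differential Equations} 59, 2020. arXiv:1909.08657.

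\bibitem{BO} R.~L. Bishop, B.~O'Neill. Manifolds of negative curvature. \emph{Trans. Amer. Math. Soc.} 145:1--49, 1969.

\bibitem{Bor} S.~Borza. Distortion coefficients of the $\alpha$-Grushin plane. arXiv:2010.16350.

\bibitem{BT} S.~Borza, K.~Tashiro. Curvature-dimension condition of sub-Riemannian $\alpha$-Grushin half-spaces. arXiv:2409.11177.

\bibitem{Bre} H.~Brezis. \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}. Springer, 2011.

\bibitem{Bru} M.~Bruveris. Regularity of maps between Sobolev spaces. \emph{Ann. Global Anal. Geom.} 52, 2017. arXiv:1602.06558.

\bibitem{BMM} M.~Bruveris, P.~W. Michor, D.~Mumford. Geodesic completeness for Sobolev metrics on the space of immersed plane curves. \emph{Forum Math. Sigma} 2:e19, 2014. arXiv:1312.4995.

\bibitem{EM} D.~G. Ebin, J.~Marsden. Groups of diffeomorphisms and the motion of an incompressible fluid. \emph{Ann. of Math.} 92:102--163, 1970.

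\bibitem{MM06} P.~W. Michor, D.~Mumford. Riemannian geometries on spaces of plane curves. \emph{J. Eur. Math. Soc.} 8:1--48, 2006.

\bibitem{MM07} P.~W. Michor, D.~Mumford. An overview of the Riemannian metrics on spaces of curves using the Hamiltonian approach. \emph{Appl. Comput. Harmon. Anal.} 23:74--113, 2007.

\bibitem{MSJ} W.~Mio, A.~Srivastava, S.~Joshi. On shape of plane elastic curves. \emph{Int. J. Comput. Vis.} 73:307--324, 2007.

\bibitem{Pal} R.~S. Palais. \emph{Foundations of Global Non-Linear Analysis}. Benjamin, 1968.

\end{thebibliography}

\end{document}
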